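# Efficient variance estimation in high-dimensional random-effects models with arbitrary effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the noise variance $\sigma^2$ can be estimated in a linear random-effects model with Gaussian predictors and errors, when $p/n\to\rho$ and the effects may be non-Gaussian and dependent. Under a stability condition, the optimal asymptotic variance is $2\{\sigma^4-V^2+\rho(\sigma^2+V)^2\}$, where $V$ is the Bayes risk for estimating the effects. It is attained by an exactly unbiased average of quadratic forms in held-out residuals. One version of this estimator needs no knowledge of the effect distribution. Away from phase transitions, it matches the Gaussian maximum likelihood estimator when the effects are centered Gaussian and has strictly smaller asymptotic variance otherwise. The proofs rest on a differential equation satisfied by the marginal likelihood of every random-effects model.

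## 1. Introduction

Consider the linear model
$$y_i=x_i^\top\beta+\epsilon_i,\qquad i=1,\dots,n,\tag{1}$$
where $x_i\sim N(0,I_p)$, $\epsilon_i\sim N(0,\sigma^2)$ and $\beta\sim\Pi$ are independent, and $p/n\to\rho\in(0,\infty)$. We study estimation of $\sigma^2$. In genomics, this parameter determines the heritable fraction of the observed variance of a trait.

The standard estimator maximizes the likelihood that would be correct if the effects were iid Gaussian. Dicker and Erdogdu (2017) gave finite-sample bounds for this Gaussian MLE under non-Gaussian and correlated effects. Jiang et al. (2016) treated sparse effects, and Dicker and Erdogdu (2016) treated fixed effects. These results show that the estimator remains valid outside the Gaussian model. They do not say how much precision it loses there, or what should replace it.

Other root-$n$ estimators are due to Dicker (2014) and Livne et al. (2022), and estimators built from penalized regression to Bayati et al. (2013) and Bellec (2023). Verzelen and Gassiat (2018) found minimax rates under sparsity. On the empirical Bayes side, Lee and Deb (2026) estimate a parametric prior efficiently when $p=o(n^{2/3})$, and Fan et al. (2026) estimate a general prior by moments. To our knowledge, the optimal asymptotic variance for $\sigma^2$ with an unknown effect distribution and $p\asymp n$ has not been identified.

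Theorems 1 and 2 show that it equals
$$\Psi(V)=2\{\sigma^4-V^2+\rho(\sigma^2+V)^2\},\tag{2}$$
where $\sigma^2+V$ is the Bayes prediction error. The effect distribution enters through this one number, and it need not be a product measure. Theorem 1 converts any nearly optimal predictor into an efficient estimator of $\sigma^2$, and Theorem 2 is the matching lower bound. Proposition 1 gives a single estimator that attains the bound without knowing the distribution of the effects. Proposition 2 shows that it improves strictly on the Gaussian MLE unless that distribution is centered Gaussian.

Several ingredients have precedents. Our estimator applies the moment estimator of Dicker (2014) to held-out residuals, in the manner of the second-order estimators of Robins et al. (2008). The underlying integration by parts is a relative of the Stein–Haff identity (Haff, 1979). The use of increments of the Bayes risk, together with a normal approximation for a new observation, comes from Reeves and Pfister (2019). The new step is an exact identity, Lemma S1(c), which ties held-out quadratic forms to the score of a least favorable submodel.

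Section 2 fixes notation, and Section 3 states the two theorems. Section 4 treats unknown effect distributions. The proofs are in the Appendices. The lemmas they use are proved in the Supplementary Material, which may be read first.

## 2. Notation

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_{\rm HS}$ for the Hilbert–Schmidt norm, and $\|\xi\|_{L^\nu}=(E\|\xi\|^\nu)^{1/\nu}$. The distribution $\Pi$ depends on $n$. The noise variance may also depend on $n$, provided it has a positive limit, at which all limiting formulas are evaluated.

Extend (1) to an infinite sequence of observations with the same $p$, and let $D_N$ denote the first $N$ of them. Define
$$m_N=E(\beta\mid D_N),\qquad V_N=E\|\beta-m_N\|^2 .$$
The Bayes risk $V_N$ is nonincreasing in $N$.

## 3. Results for general effect distributions

We use two conditions.

- **(A1)** $\sup_n E\|\beta\|^\nu<\infty$ for every $\nu\geq1$.
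- **(A2)** There is a constant $V\ge0$ such that $\|\beta-m_N\|^2\to V$ in probability whenever $N/n\to1$.

Condition (A2) excludes a jump in the Bayes risk at $N=n$, and it excludes mixtures of effect vectors that differ in difficulty. It is verified for independent and for randomly permuted effects in Section 4.

Put $c=\sigma^2/(\sigma^2+V)$ and $\kappa=\rho-1+2c$, so that $\Psi(V)=2\kappa\sigma^4/c^2$. We have $\kappa>0$. This is clear for $\rho\ge1$, and for $\rho<1$ comparison with least squares gives $c\ge1-\rho$.

### 3.1. An efficient estimator

A *pilot* is a rule that produces a square-integrable estimate $\hat\beta_T$ of $\beta$ from the observations indexed by $T\subset\{1,\dots,n\}$, listed in order. For $|T|=t$, let $z_i=y_i-x_i^\top\hat\beta_T$ and
$$\hat\sigma_T^2=\frac1{(n-t)(n-t-1)}\sum_{i,j\notin T,\ i\ne j}\big(z_i^2-x_i^\top x_j\,z_iz_j\big).$$
Choose $\eta\to0$ with $\eta\ge1/\log n$, put $k=\lceil\eta n\rceil$, and define
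$$\hat\sigma^2=\frac1k\sum_{t=n-2k}^{n-k-1}\binom nt^{-1}\sum_{|T|=t}\hat\sigma^2_T.\tag{3}$$
Write $\hat\beta_t$ for the pilot computed from $D_t$.

**Theorem 1.** *The estimator (3) is unbiased for every fixed $\beta$ and $\sigma^2$. If (A1)–(A2) hold and*
$$\frac1k\sum_{t=n-2k}^{n-k-1}E\|\hat\beta_t-m_t\|^4=o(\eta^4),\tag{4}$$
*then*
$$nE(\hat\sigma^2-\sigma^2)^2\to\Psi(V),\qquad \sqrt n(\hat\sigma^2-\sigma^2)\rightsquigarrow N\{0,\Psi(V)\}.\tag{5}$$

The proof is in Appendix A. Condition (4) requires no particular rate. Suppose that the pilot has bounded moments, and that its excess risk $E\|\hat\beta_t-\beta\|^2-V_t$ tends to zero on average over $(1-\eta_0)n\le t\le n$, for some fixed $\eta_0>0$. Then (4) holds when $\eta\to0$ slowly enough.

By Lemma S5, the average in (3) may be replaced by an average over any number of random splits that is of larger order than $\eta^{-2}$. The estimator therefore runs in polynomial time whenever the pilot does. Since the mean of the $z_i^2$ estimates $\sigma^2+V$ consistently, (5) also gives confidence intervals.

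### 3.2. Lower bound

The least favorable perturbation moves a little variance from the noise into a Gaussian background of small effects. For $\theta\ge0$, let $P_\theta$ be the model (1) with effects and noise variance
$$\beta+(\theta/p)^{1/2}g,\qquad \sigma_\theta^2=\sigma^2-\kappa\theta/\rho,$$
where $\beta\sim\Pi$ and $g\sim N(0,I_p)$ are independent.

**Theorem 2.** *If (A1)–(A2) hold, then*
$$\lim_{a\to\infty}\liminf_{n\to\infty}\ \inf_{\tilde\sigma^2}\ \sup_{0\le\theta\le a/\sqrt n} nE_\theta(\tilde\sigma^2-\sigma_\theta^2)^2\ \ge\ \Psi(V),\tag{6}$$
*where the infimum is over all estimators based on $D_n$.*

The proof is in Appendix B. If $\Pi$ has iid coordinates, then so do the effects under every $P_\theta$. Thus (6) already applies within the classical model of iid effects with an unknown law.

## 4. Random-effects models with unknown effect distribution

### 4.1. Additional notation

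Let $\pi$ be a nondegenerate distribution on $\mathbb R$ with finite moments of all orders and second moment $\tau^2$. Let $\iota(\gamma)$ be the mutual information between $b\sim\pi$ and $\sqrt\gamma\,b+N(0,1)$. Define
$$\mathcal I(v,\delta)=\iota\Big(\frac{\delta}{\sigma^2+v}\Big)+\frac\delta2\Big\{\log\Big(1+\frac v{\sigma^2}\Big)-\frac v{\sigma^2+v}\Big\}.$$
Write $I_N$ for the mutual information between $\beta$ and $D_N$. If the $\sqrt p\,\beta_j$ are iid from $\pi$, then Barbier et al. (2019, Theorem 1, specialized to the linear model) show that
$$I_N/p\to\min_{v\ge0}\mathcal I(v,\delta)\qquad\text{when }N/p\to\delta.\tag{7}$$

At any minimizer $v$, we have $\partial_\delta\mathcal I=\frac12\log(1+v/\sigma^2)$. The limit in (7) is concave in $\delta$, so the minimizer is unique for all but countably many $\delta$. Throughout this section we assume that it is unique at $\delta=1/\rho$, and we call it $V_\pi$.

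### 4.2. Adaptive estimation

Consider the following reference prior. Split the finite set $\{b\in p^{-2/3}\mathbb Z^p:\|b\|\le\log n\}$ into orbits under permutation of coordinates. Choose an orbit uniformly, and choose the effects uniformly from that orbit. Choose the noise variance uniformly from the multiples of $1/n$ in $(0,\log n]$.

Let $\hat\sigma_*^2$ be the estimator (3) with $\eta=1/\log n$, using the posterior mean under this prior as the pilot. It involves no unknown quantity.

**Proposition 1.** *Let $\beta$ be nonrandom, and suppose that the empirical distribution of the $\sqrt p\,\beta_j$ converges to $\pi$ in the quadratic Wasserstein distance $W_2$.*

*(a) The estimator $\hat\sigma_*^2$ satisfies (5) with $V=V_\pi$. The normal limit also holds for random $\beta$ with arbitrarily dependent coordinates, if the convergence in $W_2$ holds in probability.*

*(b) Let $\Pi$ be either the uniform distribution on the permutations of $\beta$, or the law under which the $\sqrt p\,\beta_j$ are iid from $\pi$. Then (A1)–(A2) hold with $V=V_\pi$, and $\hat\sigma_*^2$ attains equality in (6).*

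The proof is in Appendix C.

### 4.3. Comparison with the Gaussian MLE

Let $V_G$ be the positive solution of $1/V_G=1/\tau^2+1/\{\rho(\sigma^2+V_G)\}$. This is the limiting risk of optimally tuned ridge regression.

**Proposition 2.** *In the Gaussian random-effects model with unknown $(\sigma^2,\tau^2)$, the Cramér–Rao bound for $\sigma^2$ is asymptotic to $\Psi(V_G)/n$. Moreover, $\Psi(V_\pi)\le\Psi(V_G)$, with equality if and only if $\pi=N(0,\tau^2)$.*

The proof is in Appendix D. For $\rho\neq1$, the Gaussian MLE of $\sigma^2$ has this Cramér–Rao bound as its asymptotic variance even when $\beta$ is fixed with $\|\beta\|^2=\tau^2$ (Dicker and Erdogdu, 2016). It is therefore asymptotically dominated by $\hat\sigma^2_*$.

The difference can be large. If $\sigma^2=\tau^2=1$ and $\rho=10$, then $\Psi(V_G)\approx76.3$. For spike-and-slab effects, $V_\pi\to0$ as the proportion of nonzero effects tends to zero, and $\Psi(0)=22$.

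## 5. Discussion

The precision attainable for $\sigma^2$ is determined by the attainable prediction error. The Gaussian MLE corresponds to ridge regression, and it is inefficient exactly when the effect distribution permits better prediction.

A known predictor covariance $\Sigma$ is handled by applying Theorems 1 and 2 to $\Sigma^{1/2}\beta$. Unbiasedness of (3) needs only iid rows with identity second-moment matrix and independent centered errors, but our efficiency proofs use normality of both. We have not addressed unknown $\Sigma$, phase transitions, or optimal estimation of $\|\beta\|^2$.

We also do not claim that the pilot of Section 4.2 is computationally feasible. For known $\pi$, approximate message passing attains the Bayes risk outside a so-called hard phase (Barbier et al., 2019). The best variance attainable in polynomial time inside that phase remains open.

## Appendix A. Proof of Theorem 1

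The Appendices use the conventions of Section S1. In particular, $s=\sigma^2$.

Given $\beta$ and the rows in $T$, we have $Ez_i^2=s+\|\beta-\hat\beta_T\|^2$ and $E(x_iz_i)=\beta-\hat\beta_T$ for $i\notin T$. This proves unbiasedness.

**Reduction to the Bayes pilot.** Let $U_t$ be the average of $\hat\sigma_T^2$ over $|T|=t$ when the pilot is the posterior mean under $\Pi$. Let $U$ be the average of $U_t$ over the values of $t$ in (3), and put $\delta_t=\|\hat\beta_t-m_t\|_{L^4}$. Applying Lemma S5 conditionally on $\beta$ and the training rows, and then using (4), gives
$$\|\hat\sigma^2-U\|_{L^2}\lesssim\frac1{\eta\sqrt n}\cdot\frac1k\sum_t(\delta_t+\delta_t^2)=o(n^{-1/2}).$$
It therefore suffices to prove (5) for $U$.

**Variance at a good sample size.** Suppose that $N=t+2$ is good in the sense of Section S2, and put $f=U_t-s$. We show that
$$\limsup\ nEf^2\le\Psi(V).\tag{8}$$

First,
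$$f\prec n^{-1/2},\qquad E\|\tilde\nabla f\|^2\prec1/n.\tag{9}$$
It is enough to check this for one split, where the error is $a^\top B_Ta$ as in Lemma S5. The first bound is immediate from that lemma. As a function of the held-out rows, the error is a Gaussian polynomial of degree four, so its mean squared gradient is at most a constant times its variance. A derivative $\partial$ in a training row gives $2(\partial a)^\top B_Ta$. By Lemmas S5 and S2, the squares of these derivatives have total expectation $\prec n^{-1}E(\|a\|^2\|\tilde\nabla m_t\|_{\rm HS}^2)\prec1/n$.

For distinct $i,j\le N$, let $z_i^{ij}$ be the residual of row $i$ from the posterior mean given rows $\{1,\dots,N\}\setminus\{i,j\}$. Set $\Phi_{ij}=z_i^{ij}z_j^{ij}$ and $\Phi_{ii}=0$. If $z_i,z_j$ are residuals from a fit that uses neither row $i$ nor row $j$, then
$$(s\partial_i\partial_j-L_{ij}+x_i^\top x_j)(z_iz_j)=s-z_i^2+x_i^\top x_j\,z_iz_j.\tag{10}$$
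Since $f$ is symmetric in the $n$ rows, it follows that
$$Ef^2=-\frac{E(f\,\mathcal A\Phi)}{N(N-1)}.\tag{11}$$

Next we replace $\Phi$ by $wQ$, where $w=\{1+E(\hat V\mid\beta)/s\}^2$ depends only on $\beta$. Lemma S3 gives
$$\Phi_{ij}\approx wr_ir_j\quad(i\neq j),\qquad \frac1N(\operatorname{div}\Phi)_i=\frac1N\sum_{j\ne i}z_i^{ij}\approx\frac{w\|r\|^2}{Ns}\,r_i .$$
Lemmas S1(c) and S2 give
$$E\|Q-rr^\top\|_{\rm HS}^2\prec n,\qquad \big\|\operatorname{div}Q-\|r\|^2r/s\big\|_{L^2}\prec n .$$
Hence $\|(\Phi-wQ)X\|_{\rm HS}$ and $\|\operatorname{div}(\Phi-wQ)\|$ are $O(n^{3/2-\alpha})$ in $L^2$, for some $\alpha>0$. By Lemma S1(b) and (9),
$$E(f\,\mathcal A\Phi)=E(fw\,\mathcal AQ)+o(n).$$

Condition (A2) implies that $\hat V\to V$ and $w\to c^{-2}$ in every $L^\nu$. Now insert the decomposition of $\mathcal AQ$ from Lemma S4, and note that $E|fwR|\prec n^{1/2}$. From (11) we obtain
$$\|f\|_{L^2}^2\le\|f\|_{L^2}\Big\{\frac{\|G\|_{L^2}}{c^2N^2}+o(n^{-1/2})\Big\}+o(1/n).$$
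Since $EG^2/N^3\to2\kappa s^2c^2$, this proves (8).

**Averaging over sample sizes.** The sequence $V_t$ is bounded and monotone. So the inequality $V_t-V_{t+3}\le1/(\eta^3n)$ fails for only a fraction $O(\eta^2)$ of the values of $t$ in (3). For those values, Lemma S5 gives $\|U_t-s\|_{L^2}\lesssim1/(\eta\sqrt n)$, so their total contribution to $\|U-s\|_{L^2}$ is $o(n^{-1/2})$.

Along any sequence of the remaining values, $t+2$ is good, so (8) holds uniformly over them. By the triangle inequality,
$$\limsup\ nE(U-s)^2\le\Psi(V).\tag{12}$$

**Normal limit.** Choose a good $N\ge n$, and let $G=S_2-\kappa_nS_1$ be as in Lemma S4. By (10) and Lemma S1(a), $E\{(U-s)G\}$ is an average of terms
$$-2\kappa_nE(z_iz_jQ_{ij})=-2\kappa_nE(z_iz_j\epsilon_i\epsilon_j)=-2\kappa_ns^2 .$$
Put $\bar G=-\sqrt n\,G/(c^2N^2)$. Then $E\{\sqrt n(U-s)\bar G\}$ and $E\bar G^2$ both tend to $\Psi(V)$. Together with (12), this gives $\sqrt n(U-s)-\bar G\to0$ in $L^2$. Both claims in (5) now follow from Lemma S4. ∎

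## Appendix B. Proof of Theorem 2

Fix $a$. Let $\omega$ be a smooth density on $[0,a/\sqrt n]$ that vanishes at the endpoints and has Fisher information $C_0n/a^2$, where $C_0$ is an absolute constant. Let $V_N^\theta$ be the Bayes risk under $P_\theta$. By monotonicity in $N$, there is an $N\in[n,n+n/\log n]$ with
$$(V^0_{N-2}-V^0_{N+1})+\int(V^\theta_{N-2}-V^\theta_{N+1})\,\omega(\theta)\,d\theta\lesssim\frac{\log n}n .$$
So $N$ is good for $P_0$. Also, $V^\theta_{N-2}-V^\theta_{N+1}\le(\log n)^2/n$ on a set $\Theta_n$ whose $\omega$-measure tends to one. Additional observations can only help, so we may allow the estimator to use $D_N$.

We claim that $\hat V\to V$ in $P_\theta$-probability along every sequence $\theta\in\Theta_n$. Let $\ell(\beta)$ be the likelihood ratio of $P_\theta$ to $P_0$ for $(\beta,D_N)$, where $\beta$ is the unperturbed part of the effects. Given $\beta$ and $X$, the covariance of $y$ is $sI+\theta(XX^\top/p-\kappa I/\rho)$. The Kullback–Leibler divergence is therefore $O(n\theta^2)=O(1)$, and $\ell(\beta)$ is tight under $P_\theta$.

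For $D_N$ together with two posterior draws $b^1,b^2$ of $\beta$, the likelihood ratio is $\ell(b^1)\ell(b^2)/\langle\ell\rangle_0$. Here $\langle\ell\rangle_0$, the posterior mean of $\ell$ under $P_0$, is the likelihood ratio for $D_N$, so $E_\theta(1/\langle\ell\rangle_0)\le1$. Thus the ratio for $(b^1,b^2,D_N)$ is tight under $P_\theta$, which gives contiguity.

Under $P_0$, condition (A2) and Lemma S2 give $\|b^1-b^2\|^2\to2V$ in probability. By contiguity, the same holds under $P_\theta$. The added effects have norm $O_P(\theta^{1/2})$, and $\hat V$ is half the posterior mean squared distance between two draws of the effects. The claim follows by uniform integrability.

By the heat equation, the score for $\theta$ is $G/(2p\sigma_\theta^4)$, where $G=S_2-(\kappa p/\rho)S_1$ is computed under $P_\theta$. The Fisher information $F(\theta)$ is therefore $O(n)$ uniformly in $\theta$. By Lemma S4,
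$$F(\theta)/n\to\kappa c^2/(2\rho^2s^2)\qquad\text{uniformly on }\Theta_n .$$
The van Trees inequality (Gill and Levit, 1995) gives
$$\int E_\theta(\tilde\sigma^2-\sigma_\theta^2)^2\omega(\theta)\,d\theta\ge\frac{(\kappa/\rho)^2}{\int F\omega+C_0n/a^2}.$$
Multiply by $n$, and let $n\to\infty$ and then $a\to\infty$. The right side tends to $2\kappa s^2/c^2=\Psi(V)$. ∎

## Appendix C. Proof of Proposition 1

Let $\Pi$ be uniform on the permutations of $\beta$. The estimator $\hat\sigma_*^2$ is invariant under permutation of the predictors, so its law is the same under $\Pi$ as at $\beta$. Condition (A1) is clear. We verify (A2) and (4).

**Condition (A2).** By matching ranks, we may couple $\beta\sim\Pi$ with iid effects $\beta'$ so that $E\|\beta-\beta'\|^2\to0$. Jensen's inequality gives
$$\log Z(X,y+h)\ge\log Z(X,y)-r^\top h/s-\|h\|^2/(2s).$$
Take $h=X(\beta'-\beta)$, and use that entropy is at most cross-entropy. Then repeat with the two priors exchanged. This shows that their mutual informations differ by $o(n)$, as in Polyanskiy and Wu (2016). So (7) holds for $\Pi$. Monotonicity in $s$ allows a convergent sequence of noise variances.

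The sequence $I_N$ is concave in $N$. The limit in (7) is differentiable at $\delta=1/\rho$, because the minimizer there is unique. Therefore
$$I_N-I_{N-2}\to\log(1+V_\pi/s)\qquad\text{whenever }N/n\to1.\tag{13}$$
By symmetry, $E(\hat V\mid\beta)$ is constant. So (13) and Lemmas S2 and S3 give $\|\beta-m_N\|^2\to V_\pi$ in probability along good sequences.

Any sequence with $N/n\to1$ lies between two good sequences $N_-\le N\le N_+$. Since $E\|m_N-m_{N_-}\|^2\le V_{N_-}-V_{N_+}\to0$, condition (A2) follows.

**Condition (4).** We use the chain rule argument of Yang and Barron (1999). The reference prior has at most $(p+1)^{2p^{2/3}\log n+1}$ orbits. Rounding $\beta$ to the grid incurs squared error at most $p^{-1/3}$, and rounding $s$ incurs error at most $1/n$. Retain only the corresponding component of the reference mixture. By convexity, the Kullback–Leibler divergence from the true law of $D_n$ to the reference law is $\prec n^{2/3}$.

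This divergence is the sum over $t<n$ of the expected divergences between the two predictive laws of $y_{t+1}$ given $(D_t,x_{t+1})$. Their means are $x_{t+1}^\top m_t$ and $x_{t+1}^\top\hat\beta_t$, and their second moments are $\prec1$. By Cauchy–Schwarz, the squared difference of two means is at most a constant times the squared Hellinger distance times the sum of the second moments. Hence
$$\sum_{t<n}E\|\hat\beta_t-m_t\|^2\prec n^{2/3}.$$
Since $\|\hat\beta_t-m_t\|\lesssim\log n$, condition (4) follows.

Theorem 1 now gives (a) for nonrandom $\beta$. For random $\beta$, condition on $\beta$ and pass to almost surely convergent subsequences.

**Part (b).** For iid effects, (A1) is again clear, and (13) holds by (7). Revealing the unordered values of the effects gives a permutation prior, for which (A2) has been proved. The law of total variance therefore gives $\hat V\ge V_\pi-o_P(1)$.

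Along good sequences, (13) and Lemma S3 give $E\log(1+\hat V/s)\to\log(1+V_\pi/s)$. These two facts force $\hat V\to V_\pi$ in probability, and (A2) follows as before.

It remains to check attainment in (6). By (a), the conditional risk of $\hat\sigma_*^2$, multiplied by $n$, tends to $\Psi(V_\pi)$ along every sequence of effect vectors that converges to $\pi$ in $W_2$. By Lemma S5, this quantity is always $O\{(\|\beta\|+\log n)^4(\log n)^2\}$. For either choice of $\Pi$, Chebyshev's inequality shows that the empirical distribution under $P_\theta$ leaves a fixed $W_2$-neighborhood of $\pi$ with probability $O(1/p)$. Thus the risk converges to $\Psi(V_\pi)$ uniformly over $\theta\le a/\sqrt n$. ∎

## Appendix D. Proof of Proposition 2

Let $a_1,\dots,a_n$ be the eigenvalues of $s(sI+\tau^2XX^\top/p)^{-1}$, and let a bar denote an average over them. The conditional Fisher information for $(\log s,\log\tau^2)$ is $\frac12\sum_i(a_i,1-a_i)^\top(a_i,1-a_i)$. So $n$ times the Cramér–Rao bound for $s$ is
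$$2s^2\Big\{1+\frac{(1-\bar a)^2}{\overline{a^2}-\bar a^2}\Big\}.$$
The Marchenko–Pastur equation gives $\bar a\to c_G=s/(s+V_G)$. Differentiating $c_G/s$ in $s$ gives $\overline{a^2}\to c_G^2/\{1-(1-c_G)^2/\rho\}$. The display therefore tends to $2s^2(\rho-1+2c_G)/c_G^2=\Psi(V_G)$.

Stationarity of $\mathcal I$ shows that $V_\pi$ is the Bayes risk in the scalar problem of Section 4.1, with $\gamma=1/\{\rho(s+V_\pi)\}$. Comparison with the best linear estimator gives $V_\pi\le H(V_\pi)$, where
$$H(v)=\big[1/\tau^2+1/\{\rho(s+v)\}\big]^{-1}.$$
By Tweedie's formula, equality holds exactly when $\pi=N(0,\tau^2)$.

The function $H$ is concave, $H(0)>0$, and $H(V_G)=V_G$. Hence $V_\pi\le V_G$, with equality exactly in the Gaussian case. Finally, $\Psi'(v)=4\{\rho(s+v)-v\}$ is affine in $v$ and positive at both $0$ and $V_G$. So $\Psi$ is strictly increasing on $[0,V_G]$. ∎

# Supplementary material

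## S1. Conventions and exact identities

Assume (A1) throughout. We write $\xi\prec a_n$ if $\|\xi\|_{L^\nu}=O(n^\varepsilon a_n)$ for all $\nu\geq1$ and $\varepsilon>0$. If $\xi\prec a_n$ and $\|\zeta\|_{L^2}$ is polynomially bounded, then truncation gives $E|\xi\zeta|\prec a_n(E|\zeta|+n^{-10})$. We use this fact without further comment.

We write $\xi\approx\xi'$ if $\xi,\xi'\prec1$ and $E|\xi-\xi'|=O(n^{-\alpha})$ for some $\alpha>0$. By Hölder's inequality, the difference is then polynomially small in every $L^\nu$, and $\approx$ respects sums and products.

Let $N/n\to1$, and let $X,y$ contain the first $N$ rows. Angle brackets and $\operatorname{Cov}$ refer to the posterior given $D_N$, and $b,b^1,b^2$ are independent draws from it. Put $s=\sigma^2$, $m=m_N$, and
$$d=b-m,\quad C=\langle dd^\top\rangle,\quad \hat V=\operatorname{tr}C,\quad\Gamma=XCX^\top,\quad e=y-Xb,\quad r=\langle e\rangle .$$
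The triple $(X,y,b)$ has the same law as $(X,y,\beta)$. Hence $\|b\|$, $\|m\|$ and $\hat V$ have bounded moments, and $\|X\|$, $\|e\|$, $\|r\|$ are $O(\sqrt n)$ in every $L^\nu$.

Let $\varphi_s$ be the $N(0,sI)$ density, and let $Z(X,y)=\int\varphi_s(y-Xb)\,\Pi(db)$. The symbols $\partial_i$, $\nabla$, $\operatorname{div}$ and $\Delta$ act on $y$. The symbol $\tilde\nabla$ denotes the gradient in all the variables $(x_i,\epsilon_i)$, with $\beta$ fixed. We have
$$r=-s\nabla\log Z,\qquad \nabla\langle g\rangle=\langle\nabla g\rangle-\operatorname{Cov}(g,e)/s.\tag{14}$$
Define
$$J=\nabla r=I-\Gamma/s,\qquad Q=s^2\nabla^2Z/Z=\langle ee^\top\rangle-sI=rr^\top-sJ.$$
Define also two centered quadratic forms and their posterior means:
$$u_1=\|e\|^2-Ns,\qquad u_2=\|X^\top e\|^2-s\|X\|_{\rm HS}^2,$$
$$S_1=\langle u_1\rangle=\operatorname{tr}Q,\qquad S_2=\langle u_2\rangle=\operatorname{tr}(XX^\top Q).$$
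In every $L^\nu$, the variables $u_1,S_1$ are $O(n^{1/2})$ and $u_2,S_2$ are $O(n^{3/2})$.

Finally, introduce the operators
$$L_{ij}=y_i\partial_j+x_i^\top\nabla_{x_j},\qquad K_{ij}=s\partial_i\partial_j+L_{ij}+\delta_{ij},\qquad \mathcal D_{ij}f=K_{ij}(Zf)/Z.$$
For a symmetric $N\times N$ matrix function $\Phi$, put
$$\mathcal A\Phi=\sum_{i,j\le N}\big(s\partial_i\partial_j-L_{ij}-p\delta_{ij}+x_i^\top x_j\big)\Phi_{ij}.$$
Every function to which these operators are applied is smooth, and its derivatives have finite moments of all orders. This justifies the integrations by parts below.

**Lemma S1.**

*(a) If $f$ and $\Phi$ are functions of $D_N$, then $E(f\mathcal A\Phi)=\sum_{i,j}E(\Phi_{ij}\mathcal D_{ij}f)$. Moreover,*
$$\mathcal D_{ij}F(f)=F'(f)\mathcal D_{ij}f+sF''(f)\,\partial_if\,\partial_jf,\qquad\mathcal D_{ij}S_1=-2Q_{ij},\qquad\mathcal D_{ij}S_2=0 .$$

*(b) Even if $f$ and $\Phi$ also depend on $\beta$ and on further rows,*
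$$\{E(f\mathcal A\Phi)\}^2\lesssim E\|\tilde\nabla f\|^2\cdot E\big(\|\operatorname{div}\Phi\|^2+\|\Phi X\|_{\rm HS}^2\big).$$

*(c) We have $\operatorname{div}Q=(\|r\|^2-S_1)r/s+\nabla S_1-Jr$, and*
$$\mathcal AQ=S_2+(N+1-p-2\|r\|^2/s)S_1+2R,$$
*where $R=\langle u_1^2-4su_1-2Ns^2\rangle/s+r^\top\nabla S_1+r^\top Jr-s\|J\|_{\rm HS}^2$.*

*(d) $E(r^\top Jr)=ES_1^2/s-sE\|J\|_{\rm HS}^2$.*

*Proof.* Direct differentiation gives
$$K_{ij}\,\varphi_s(y-Xb)=0\qquad\text{for every }b.\tag{15}$$
Hence $K_{ij}Z=0$, and
$$\mathcal D_{ij}=s\partial_i\partial_j-r_i\partial_j-r_j\partial_i+L_{ij}.\tag{16}$$
This gives the chain rule in (a). The $(i,j)$ operator in $\mathcal A$ is the adjoint of $K_{ij}$ with respect to Gaussian measure in $X$ and Lebesgue measure in $y$. This gives the duality.

Since $ZS_1=2s^2\partial_sZ$, differentiating (15) in $s$ gives $\mathcal D_{ij}S_1=-2Q_{ij}$. Since $ZS_2=s^2\int\Delta_b\varphi_s(y-Xb)\,\Pi(db)$, differentiating (15) in $b$ gives $\mathcal D_{ij}S_2=0$.

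For (b), use the coordinates $(X,\epsilon)$ with $\beta$ fixed. In these coordinates $L_{ij}=\epsilon_i\partial_j+x_i^\top\nabla_{x_j}$. Gaussian integration by parts yields
$$E(f\mathcal A\Phi)=E\Big\{-s(\operatorname{div}\Phi)^\top\nabla f+\sum_{i,j}\Phi_{ij}\,x_i^\top\nabla_{x_j}f\Big\}.$$
Now apply Cauchy–Schwarz.

For (c), note that $K_{ij}\partial_l=\partial_lK_{ij}-\delta_{il}\partial_j$. This gives $\sum_{i,j}\mathcal D_{ij}Q_{ij}=-(N+1)S_1$. Eliminating $L_{ij}$ by (16), we find
$$\mathcal AQ=S_2+(N+1-p)S_1+2s\operatorname{div}(Z\operatorname{div}Q)/Z .$$
We also have $Z\operatorname{div}Q=s^2\nabla\Delta Z+s(\nabla^2Z)r$ and $s^2\nabla\Delta Z/Z=\nabla S_1-S_1r/s$. These give the formula for $\operatorname{div}Q$. Since $s^4\Delta^2Z/Z=\langle u_1^2-4su_1-2Ns^2\rangle$, they also give
$$s\operatorname{div}(Z\operatorname{div}Q)/Z=R-S_1\|r\|^2/s,\tag{17}$$
which proves (c).

For (d), the left side of (17) and the first term of $R$ both have mean zero. Furthermore, $E(r^\top\nabla g)=E(S_1g)/s$ for any $g$. Take expectations in (17), and use this last identity with $g=S_1$ and with $g=\|r\|^2$. ∎

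## S2. Supporting lemmas

Call a sequence $N$ with $N/n\to1$ *good* if $V_{N-2}-V_{N+1}\prec1/n$. Because $V_N$ is bounded and monotone, any intervals of length $n/\log n$ within $o(n)$ of $n$ contain a good sequence.

**Lemma S2.** *Let $N$ be good. At both sample sizes $N-2$ and $N$,*
$$E\|C\|_{\rm HS}^2\prec1/n,\qquad\|\beta-m\|^2\approx\hat V,\qquad E\|\tilde\nabla m\|_{\rm HS}^2\prec1 .$$
*At sample size $N$, we have $\|\nabla S_1\|\prec n$, and each of $E\|\Gamma\|_{\rm HS}^2$, $E\|J\|_{\rm HS}^2$, $E(r^\top\Gamma r)$ and $E|R|$ is $\prec n$.*

*Proof.* At sample size $t$, put $z=y_{t+1}-x_{t+1}^\top m_t$ and $g=Cx_{t+1}z/(s+3\hat V)$. Let $A=E\{\|C\|_{\rm HS}^2/(s+3\hat V)\}$. Gaussian moment calculations give
$$E\{(m_{t+1}-m_t)^\top g\}=E\{(\beta-m_t)^\top g\}=A,\qquad E\|g\|^2\le A .$$
So $A\le V_t-V_{t+1}$, which proves the first bound.

The statistic $\|y\|^2/t-s$ estimates $\|\beta\|^2$ with mean squared error $O(1/n)$. The posterior variance of $\|b\|^2$ therefore has mean $O(1/n)$. Also, $\|d\|^2=\|b\|^2-2m^\top d-\|m\|^2$, and $\langle(m^\top d)^2\rangle\le\|m\|^2\|C\|_{\rm HS}$. This proves the second claim.

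For the third, (14) extends to
$$\tilde\nabla\langle g\rangle=\langle\tilde\nabla g\rangle-\operatorname{Cov}(g,\Lambda)/s,\qquad\Lambda=e\otimes(\beta-b,1).$$
Put $a_0=(\beta-m,1)$, and pad $d$ with a zero where needed. Up to a term that does not depend on $b$,
$$\Lambda=-Xd\otimes a_0-r\otimes d+Xd\otimes d.\tag{18}$$
Hence
$$\|\tilde\nabla m\|_{\rm HS}^2\lesssim(\|X\|^2\|a_0\|^2+\|r\|^2)\|C\|_{\rm HS}^2+\|X\|^2\langle|d^{1\top}d^2|^3\rangle .$$
The mean of the right side is $\prec1$, because $\langle(d^{1\top}d^2)^2\rangle=\|C\|_{\rm HS}^2$.

The bounds for $\Gamma$ and $J$ follow from $\|\Gamma\|_{\rm HS}\le\|X\|^2\|C\|_{\rm HS}$. Lemma S1(d) then gives
$$E(r^\top\Gamma r)\le sE\|r\|^2+s^2E\|J\|_{\rm HS}^2\prec n.$$
Finally, $\nabla S_1=2r-\operatorname{Cov}(u_1,e)/s$ and $\operatorname{Cov}(u_1,r^\top e)^2\le\langle u_1^2\rangle\,r^\top\Gamma r$. These give the bounds for $\nabla S_1$ and $R$. ∎

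**Lemma S3.** *Let $N$ be good, put $\hat c=s/(s+\hat V)$, and let $z_i^{ij}$ be as in Appendix A. Then*
$$r_i\approx\hat c\,z_i^{ij},\qquad\|r\|^2/N\approx s\hat c,\qquad\hat V\approx E(\hat V\mid\beta).$$
*Moreover, $I_N-I_{N-2}=E\log(1+\hat V/s)+o(1)$.*

*Proof.* By symmetry, take $\{i,j\}=\{1,2\}$. A prime will denote quantities computed from rows $3,\dots,N$. Goodness gives $E\|m-m'\|^2\prec1/n$, so Lemma S2 yields $\hat V\approx\hat V'\approx\|\beta-m'\|^2$.

Given those rows and $x_1,x_2$, the pair $z=(z_1^{12},z_2^{12})$ has density
$$h(u)=\big\langle\varphi_s\{u-(x_1^\top d,x_2^\top d)\}\big\rangle',\qquad u\in\mathbb R^2 .$$
For $\xi\in\mathbb R^2$, expanding the square and averaging over $x_1,x_2$ gives
$$E_x\Big|\big\langle \exp\{\mathrm i(\xi_1x_1+\xi_2x_2)^\top d\}\big\rangle'-\exp(-\hat V'\|\xi\|^2/2)\Big|^2\le\|\xi\|^2\big\langle|d^{1\top}d^2|+2\big|\|d\|^2-\hat V'\big|\big\rangle' .$$
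The expectation of the last bracket is polynomially small by Lemma S2. By Fourier inversion, so are the expected sup norms of $h-\varphi_{s+\hat V'}$ and of its gradient.

By (14), $(r_1,r_2)=-s\nabla\log h(z)$. Consequently,
$$E\big[\|(r_1,r_2)-\hat c'z\|\,1\{\|z\|\le n^\varepsilon\}\big]=E\int_{\|u\|\le n^\varepsilon}\|s\nabla h(u)+\hat c'u\,h(u)\|\,du .$$
The integrand vanishes when $h=\varphi_{s+\hat V'}$. The expectation is therefore polynomially small if $\varepsilon$ is small. Since $z\prec1$, this proves the first claim.

It follows that $r_i^2-s\hat c\approx\hat c'^2(z_i^2-s-\|\beta-m'\|^2)$ for $i=1,2$. Given $\beta$ and rows $3,\dots,N$, the two right sides are independent and centered. By exchangeability, $E(\|r\|^2/N-s\hat c)^2$ is polynomially small. This is the second claim.

For the third claim, write
$$\tilde\nabla\|r\|^2=2r\otimes a_0-2\operatorname{Cov}(g,\Lambda)/s,\qquad g=-r^\top Xd.$$
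Let $\Lambda_0$ be any of the three terms in (18). Cauchy–Schwarz with two posterior draws gives
$$\|\langle g\Lambda_0\rangle\|^2\le\langle g^2\rangle\,\langle(\Lambda_0^1\cdot\Lambda_0^2)^2\rangle^{1/2}.$$
Lemma S2 gives $E\langle g^2\rangle=E(r^\top\Gamma r)\prec n$ and $E\langle(\Lambda_0^1\cdot\Lambda_0^2)^2\rangle\prec n$. Hence $E\big\|\tilde\nabla\|r\|^2\big\|\prec n^{3/4}$.

The Gaussian $L^1$ Poincaré inequality, $E|F-EF|\lesssim E\|\tilde\nabla F\|$ (Pisier, 1986), applied conditionally on $\beta$, now shows that $\|r\|^2/N\approx E(\|r\|^2/N\mid\beta)$. So two copies of $\hat c$ that are independent given $\beta$ are related by $\approx$. The same is then true for $\hat V$, which proves the third claim.

Finally,
$$I_N-I_{N-2}=E\log(1+\hat V'/s)-E\log\{h(z)/\varphi_{s+\hat V'}(z)\}.$$
The logarithm in the last term tends to zero in probability, and it is at most a constant times $1+\hat V'+\|z\|^2$. Its expectation, which is nonnegative, therefore tends to zero. ∎

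**Lemma S4.** *Let $N$ be good and suppose that $\hat V\to V$ in probability. Let $G=S_2-\kappa_nS_1$, where $\kappa_n/N\to\kappa$. Then*
$$\|\mathcal AQ-G-2R\|_{L^4}=o(n^{3/2}),$$
*and $G/N^{3/2}\rightsquigarrow N(0,2\kappa s^2c^2)$, with convergence of all moments.*

*Proof.* Lemma S3 gives $\|r\|^2/N\to sc$ in every $L^\nu$. The first claim then follows from Lemma S1(c). By Lemma S2, we also have $\|Q\|_{\rm HS}^2/N^2\to s^2c^2$ in $L^1$.

Put $W=G/N^{3/2}$ and $F(x)=\exp(\mathrm i\xi x)$. The first claim, the bound $E|R|\prec n$ and Lemma S1(a) give
$$E\{WF(W)\}=\frac{2\kappa_n}{N^3}E\{F'(W)\|Q\|_{\rm HS}^2\}+\frac s{N^{9/2}}E\{F''(W)\,\nabla G^\top Q\nabla G\}+o(1).$$
Let $u=u_2-\kappa_nu_1$, so that $u\prec n^{3/2}$. By (14),
$$\nabla G=2(XX^\top-\kappa_nI)r-\operatorname{Cov}(u,e)/s.$$
Lemma S2 therefore gives
$$E(r^\top\nabla G)^2\prec n^4+n^3E(r^\top\Gamma r)\prec n^4,\qquad E|\nabla G^\top J\nabla G|\prec n^3E(1+\|\Gamma\|)^2\prec n^4 .$$
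Since $Q=rr^\top-sJ$, the term containing $F''$ vanishes in the limit. Thus
$$E\{WF(W)\}=2\kappa s^2c^2\,EF'(W)+o(1).$$
The moments of $W$ are bounded. Every limit point of its characteristic function therefore solves the differential equation that characterizes $N(0,2\kappa s^2c^2)$. ∎

**Lemma S5.** *Let $|T|\le n-k$. Then $\hat\sigma_T^2-s=a^\top B_Ta$ with $a=(\beta-\hat\beta_T,\sqrt s)$. Here $B_T$ is a symmetric matrix whose entries are polynomials of degree at most four in $(x_i,\epsilon_i)_{i\notin T}$. For nonrandom vectors $a,a'$,*
$$\|a^\top B_Ta'\|_{L^\nu}\le C_\nu\,\frac{\|a\|\,\|a'\|}{\eta\sqrt n}.$$

*Proof.* Put $\xi_i=(x_i,\epsilon_i/\sqrt s)$, so that $z_i=\xi_i^\top a$. Let $B_T$ be the average of $\xi_i\xi_i^\top-(x_i^\top x_j)\xi_i\xi_j^\top$ over distinct $i,j\notin T$, minus its expectation $\operatorname{diag}(0,\dots,0,1)$.

For a unit vector $a$, the variable $a^\top B_Ta$ is a centered $U$-statistic of order two. Its kernel has second moment $O(p)$, and its first projection has second moment $O(1)$. Its variance is therefore $O(1/k+p/k^2)=O\{1/(\eta^2n)\}$. Polarization and Gaussian hypercontractivity complete the proof. ∎

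## References

Barbier, J., Krzakala, F., Macris, N., Miolane, L. and Zdeborová, L. (2019). Optimal errors and phase transitions in high-dimensional generalized linear models. *Proc. Natl. Acad. Sci.* **116**, 5451–5460.

Bayati, M., Erdogdu, M. A. and Montanari, A. (2013). Estimating LASSO risk and noise level. *Adv. Neural Inf. Process. Syst.* **26**.

Bellec, P. C. (2023). Out-of-sample error estimation for M-estimators with convex penalty. *Inf. Inference* **12**.

Dicker, L. H. (2014). Variance estimation in high-dimensional linear models. *Biometrika* **101**, 269–284.

Dicker, L. H. and Erdogdu, M. A. (2016). Maximum likelihood for variance estimation in high-dimensional linear models. *Proc. AISTATS*.

Dicker, L. H. and Erdogdu, M. A. (2017). Flexible results for quadratic forms with applications to variance components estimation. *Ann. Statist.* **45**, 386–414.

Fan, Z., Shen, Y., Wang, H. and Wu, Y. (2026). Empirical Bayes linear regression in high dimensions: Method of moments and sub-linear sample complexity. arXiv:2608.16771.

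Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* **1**, 59–79.

Haff, L. R. (1979). An identity for the Wishart distribution with applications. *J. Multivariate Anal.* **9**, 531–544.

Jiang, J., Li, C., Paul, D., Yang, C. and Zhao, H. (2016). On high-dimensional misspecified mixed model analysis in genome-wide association study. *Ann. Statist.* **44**, 2127–2160.

Lee, S. and Deb, N. (2026). Parametric mean-field empirical Bayes in high-dimensional linear regression. arXiv:2601.16842.

Livne, I., Azriel, D. and Goldberg, Y. (2022). Improved estimators for semi-supervised high-dimensional regression model. *Electron. J. Stat.* **16**.

Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Math.* **1206**, 167–241.

Polyanskiy, Y. and Wu, Y. (2016). Wasserstein continuity of entropy and outer bounds for interference channels. *IEEE Trans. Inform. Theory* **62**, 3992–4002.

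Reeves, G. and Pfister, H. D. (2019). The replica-symmetric prediction for random linear estimation with Gaussian matrices is exact. *IEEE Trans. Inform. Theory* **65**, 2252–2283.

Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. *IMS Collections* **2**, 335–421.

Verzelen, N. and Gassiat, E. (2018). Adaptive estimation of high-dimensional signal-to-noise ratios. *Bernoulli* **24**, 3683–3710.

Yang, Y. and Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. *Ann. Statist.* **27**, 1564–1599.
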